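\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{On rate optimal estimation in functional logistic regression\\
from sparse to dense designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study functional logistic regression when each of $n$ curves is seen only
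through about $N$ noisy values at random times. No parametric form is assumed
for the law of the curves or of the errors. We construct Galerkin estimators of
the slope and of its linear functionals, and we prove lower bounds for slopes of
smoothness $p$ and regressors with degree of ill-posedness $a$. If the number of
measurements per curve is Poisson with mean $N$, the minimax rate of the mean
integrated squared error is $n^{-2p/(2p+2a+1)}+(nN)^{-2p/(2p+4a+1)}$, which is
polynomial in $n$ even for bounded $N$. If the number is exactly $N$, the slope
is not identified, even without noise. The rate then has a third term
$\exp\{-cN\log N+O(N)\}$, and we determine $c$. This yields a sharp threshold for
$N$, of order $\log n/\log\log n$, above which the two designs have the same
rate. The results also cover prediction and point-wise estimation, and the upper
bounds extend to log-linear and Cox regression.
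\end{abstract}

\tableofcontents

\section{Introduction}

The standard model for the dependence of a binary response $Y$ on a random
function $X$ on $[0,1]$ is the functional logistic regression
\begin{equation}\label{model}
\log\frac{P(Y=1\mid X)}{P(Y=0\mid X)}=\alpha+\int_0^1X(t)\beta(t)\,dt,
\end{equation}
with unknown intercept $\alpha$ and slope $\beta$. In longitudinal studies the
curve is not observed. For each of $n$ independent subjects one records $Y$ and
\begin{equation}\label{obs}
(T_j,W_j),\qquad W_j=X(T_j)+\text{centered error},\qquad j=1,\dots,K,
\end{equation}
where the times $T_j$ are uniform on $[0,1]$. We consider two designs:
\begin{itemize}
\item[(P)] $K$ has a Poisson distribution with known mean $N\ge1$;
\item[(F)] $K$ equals a fixed integer $N\ge1$.
\end{itemize}
Our aim is to find the minimax rate for $\beta$ as a function of both $n$ and
$N$, without modeling the distribution of $X$ or of the errors.

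For completely observed curves, generalized functional linear models are analyzed
by M\"uller and Stadtm\"uller \cite{MS} and Cardot and Sarda \cite{CS}, and Dou,
Pollard and Zhou \cite{DPZ} obtain the minimax rate for Gaussian regressors. For
sparse data, James \cite{James} fits a Gaussian spline model to the curves, while
M\"uller \cite{Muller} regresses on predicted principal component scores. Li,
Zhang and Davidian \cite{LZD} leave the law of the curves unspecified, but work
with curves in a known finite-dimensional space and with normal errors. A theory
in $n$ and $N$ is available for the functional \emph{linear} model. Zhou, Yao and
Zhang \cite{ZYZ} and Sphabmixay \cite{Sph} give sampling frequencies that
preserve the rate of complete observation, and Yan and Yao \cite{YY} have recently
derived minimax rates from sparse to dense designs. For model \eqref{model} we
know of no corresponding result, nor of an answer to the question whether $\beta$
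is identified from sparse data.

The linear theory does not carry over. The normal equation of a linear model
contains only second moments of $X$, which can be estimated from two measurements
per curve. The logistic likelihood equation contains moments of all orders,
whereas $N$ measurements reveal at most the $N$-dimensional marginals of $X$.

We build on the approach of Johannes and Schenk \cite{JS} to linear functionals
in the linear model, which in turn uses the estimator of Cardot and Johannes
\cite{CJ}. There the normal equation is restricted to the span of finitely many
fixed basis functions, its coefficients are estimated without bias, and the
resulting matrix is inverted subject to a threshold. A link condition between the
covariance operator and the basis controls the approximation error. This approach
suits the present problem, because it needs neither the individual curves nor any
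eigenfunctions. We apply it to an equation that replaces the likelihood equation.
In design (P) this is the equation of the exponential loss. In design (F) it is
obtained from the diagonal Pad\'e approximant of the exponential function.

To describe the outcome, let $\beta$ have Sobolev smoothness $p$, let the
covariance of $X$ be linked to the sequence $j^{-2a}$, and let $\nu\in[0,1/2]$
describe the tails of $X$, with $\nu=0$ for bounded curves and $\nu=1/2$ for
Gaussian tails. In design (F) the minimax mean integrated squared error is of
order
\begin{equation}\label{intro:rate}
n^{-\frac{2p}{2p+2a+1}}+(nN)^{-\frac{2p}{2p+4a+1}}
+\exp\Bigl\{-\frac{4(1-\nu)p}{p+a}\,N\log N+O(N)\Bigr\}.
\end{equation}
In design (P) the third term is absent; for $\nu=1/2$ we need here that $N$
exceeds a constant. Thus, for bounded curves, a Poisson number of measurements
with mean one gives a polynomial rate, while no fixed number gives consistency.

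Several tools are taken from elsewhere. The exponential loss is related to the
logit by Friedman, Hastie and Tibshirani \cite{FHT}. Huang and Wang \cite{HW}
reweight the logistic score into exponential form in order to correct for errors
in finitely many covariates. Unbiased estimation of the exponential of an
integral by a product over Poisson points is a Monte Carlo technique, see Beskos
et al.\ \cite{BPRF}. We solve the Galerkin equations by projected stochastic
approximation as in Nemirovski et al.\ \cite{NJLS}, and we improve the moments of
a pilot estimator by the selection device of Nemirovsky and Yudin \cite{NY}. Our
lower bound for the third term in \eqref{intro:rate} is in the spirit of moment
matching \cite{LNS}, although it has to match entire marginal laws for both
values of $Y$ at once.

Section \ref{sec:meth} introduces the estimators and the assumptions. Section
\ref{sec:theory} treats identification, then the lower and the upper bounds, and
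finally compares the two designs. All proofs are collected in the appendix.

\section{Methodology and notations}\label{sec:meth}

\subsection{Galerkin estimators}\label{sec:est}

The parameter $\theta=(\alpha,\beta)$ belongs to $\HH=\R\times L^2[0,1]$. For
$f\in\HH$ we write $[f]_0$ for its real component and $f(t)$ for its functional
component. For $j\ge1$, $[f]_j$ is the coefficient of the latter in the basis
$\psi_1=1$, $\psi_{2j}=\sqrt2\cos(2\pi j\,\cdot)$,
$\psi_{2j+1}=\sqrt2\sin(2\pi j\,\cdot)$. A function is regarded as an element of
$\HH$ with real component zero, and $\psi_0=(1,0)$. Given $p>0$, $\rho>0$ and
$a>1/2$, set
\[
\|f\|_s^2=\sum_{j\ge0}(j\vee1)^{2s}[f]_j^2,\qquad
\cF=\{f:\|f\|_p\le\rho\},\qquad \gamma_j=(j\vee1)^{-2a}.
\]
Let $\HH_m$ be the span of $\psi_0,\dots,\psi_m$. The linear predictor and its
observable versions are
\[
\eta(f)=[f]_0+\int_0^1X(t)f(t)\,dt,\qquad Z_j(f)=[f]_0+W_jf(T_j).
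\]

\paragraph{The equation.}
With $Y^+=Y$ and $Y^-=1-Y$, model \eqref{model} reads
\begin{equation}\label{odds}
\E[Y^+\mid X]=e^{\eta(\theta)}\,\E[Y^-\mid X].
\end{equation}
We choose a power series $g(x)=\sum_kg_kx^k$ for which $g(x)$ is close to
$e^xg(-x)$. In design (P) we take $g(x)=e^{x/2}$, and the two are equal. In
design (F) we take the Pad\'e numerator of degree $N-1$, that is,
\begin{equation}\label{pade}
g_k=\frac1{k!}\prod_{i=0}^{k-1}\frac{N-1-i}{2N-2-i}\quad(0\le k<N),
\qquad g_k=0\quad(k\ge N).
\end{equation}
In both cases $0\le g_k\le2^{-k}/k!$. Define
\begin{align*}
\Psi_f(v)&=\E\bigl[\{Y^-g(\eta(f))-Y^+g(-\eta(f))\}\,\eta(v)\bigr],\\
\Gamma_f(v,w)&=\E\bigl[\{Y^-g'(\eta(f))+Y^+g'(-\eta(f))\}\,\eta(v)\eta(w)\bigr].
\end{align*}
By \eqref{odds}, $\theta$ solves $\Psi_f=0$ exactly in design (P) and
approximately in design (F). This is our substitute for the normal equation. Its
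derivative in $f$ is the weighted covariance form $\Gamma_f$.

Let $N^{[k]}=\E[K(K-1)\cdots(K-k+1)]$. Whenever $N^{[k]}>0$, put
\[
U_k(f_1,\dots,f_k)=\frac1{N^{[k]}}
\sum_{\substack{j_1,\dots,j_k\le K\\ \text{distinct}}}
Z_{j_1}(f_1)\cdots Z_{j_k}(f_k).
\]
Writing $f^{\times k}$ for $k$ arguments equal to $f$, a single subject provides
the unbiased estimators
\begin{align*}
\widehat\Psi_f(v)&=\sum_{k\ge0}g_k\{Y^--(-1)^kY^+\}\,U_{k+1}(f^{\times k},v),\\
\widehat\Gamma_f(v,w)&=\sum_{k\ge0}(k+1)g_{k+1}\{Y^-+(-1)^kY^+\}\,
U_{k+2}(f^{\times k},v,w),
\end{align*}
where terms with a vanishing coefficient of $g$ are omitted. The sums are finite
and can be evaluated in time polynomial in $K$ through elementary symmetric
polynomials. For instance, in design (P), with $S=1-2Y$,
\[
\widehat\Psi_f(v)=\frac SN\sum_{j\le K}Z_j(v)
\prod_{i\le K,\,i\ne j}\Bigl(1+\frac{S\,Z_i(f)}{2N}\Bigr).
\]

\paragraph{Estimation of the slope.}
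Fix a dimension $m\ge1$, and let $\mu>0$ be the constant of Lemma \ref{lem:main},
which depends only on the class defined in Section \ref{sec:ass}. Let
$\operatorname{Proj}$ be the projection onto the convex set $\cF\cap\HH_m$ in the
norm $\|\cdot\|_{-a}$, and let $\widehat\Psi^{(i)}$ be computed from subject $i$.
Starting from $f_0=0$, set
\begin{equation}\label{sa}
f_i=\operatorname{Proj}\Bigl(f_{i-1}-\frac2{\mu(i+1)}\sum_{j=0}^m
\gamma_j^{-1}\widehat\Psi^{(i)}_{f_{i-1}}(\psi_j)\,\psi_j\Bigr),
\qquad \widehat\theta_m=f_n.
\end{equation}

\paragraph{Estimation of a linear functional.}
Let $\ell(f)=\sum_j[\ell]_j[f]_j$ with $\sum_{j\ge1}j^{-2p}[\ell]_j^2<\infty$.
Split the sample into five blocks of size $\lfloor n/5\rfloor$. Run \eqref{sa} on
each of the first three, find a closest pair among the three results in the norm
$\|\cdot\|_{-a}$, and let $\tilde\theta$ be its first member. Let
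$[\widehat\Gamma]$ be the average of the matrices
$(\widehat\Gamma_{\tilde\theta}(\psi_j,\psi_k))_{0\le j,k\le m}$ over the fourth
block. Let $[\widehat\Psi]$ be the average of the vectors
$(\widehat\Psi_{\tilde\theta}(\psi_j))_{0\le j\le m}$ over the fifth. With
$[\ell]=([\ell]_j)_{0\le j\le m}$, define
\begin{equation}\label{local}
\widehat\ell_m=
\begin{cases}
\ell(\tilde\theta)-[\ell]^t[\widehat\Gamma]^{-1}[\widehat\Psi],&
\text{if }[\widehat\Gamma]\succeq\frac\mu2\operatorname{Diag}(\gamma_0,\dots,\gamma_m),\\
\ell(\tilde\theta),&\text{otherwise.}
\end{cases}
\end{equation}
This is a thresholded Galerkin plug-in estimator of the type used in \cite{JS},
applied to the linearization of $\Psi_f=0$ at $\tilde\theta$.

\subsection{Assumptions on the model}\label{sec:ass}

\begin{assumption}\label{ass:samp}
The count $K$ is independent of all other variables. Given $X$, the pairs
$(T_j,W_j)$, $j\ge1$, are i.i.d.\ and independent of the response, $T_1$ is
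uniform on $[0,1]$, and $\E[W_1\mid T_1,X]=X(T_1)$.
\end{assumption}

The errors may be heteroscedastic, and their law is unknown. Fix $d,B\ge1$ and
$\nu\in[0,1/2]$. For a random variable $V$ write $\|V\|_{L^k}=(\E|V|^k)^{1/k}$.

\begin{assumption}\label{ass:mom}
For all $f\in\HH$,
\begin{equation}\label{link}
d^{-1}\|f\|_{-a}\le\|\eta(f)\|_{L^2}\le\|\eta(f)\|_{L^8}\le d\,\|f\|_{-a}.
\end{equation}
Moreover, there is a function $\Lambda\ge1$ of $X$ such that
\begin{equation}\label{env}
1+\E[W_1^2\mid T_1,X]\le\Lambda^2\quad\text{and}\quad
\|\Lambda\|_{L^k}\le Bk^\nu\quad\text{for all }k\ge1.
\end{equation}
\end{assumption}

For a centered regressor, the second moment part of \eqref{link} follows from the
link condition of \cite{JS} by the Heinz inequality. It requires neither gaps
between the eigenvalues nor trigonometric eigenfunctions. Suppose that the errors
have bounded conditional variance. Then \eqref{env} holds, for a suitable $B$,
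with $\nu=0$ for uniformly bounded curves, and with $\nu=1/2$ for continuous
Gaussian processes by Fernique's theorem.

We denote by $\cP$ the class of all models that satisfy \eqref{model} with
$\theta\in\cF$ and Assumptions \ref{ass:samp} and \ref{ass:mom}. All constants
below depend only on $p,\rho,a,d,\nu,B$ and on the index $s$ of the loss. The
values of $c,C>0$ may change between occurrences.

\subsection{Global and point-wise estimation}

For $-a\le s<p$, and for $t_0\in[0,1]$ if $p>1/2$, we consider the minimax risks
\[
\cR_1=\inf_{\breve\theta}\sup_{\cP}\E\|\breve\theta-\theta\|_s^2,\qquad
\cR_0=\inf_{\breve\ell}\sup_{\cP}\E|\breve\ell-\beta(t_0)|^2,
\]
where the infima extend over all estimators. The choice $s=0$ gives the mean
integrated squared error. By \eqref{link}, the choice $s=-a$ corresponds to the
error in the log-odds of a new curve. For $c>0$ put
\[
\eps_N(c)=\min\{1,(c/N)^{2(1-\nu)N}\}\ \text{ in design (F)},\qquad
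\eps_N(c)=0\ \text{ in design (P)}.
\]
With the convention $1/0=\infty$, the relevant dimensions are
\begin{equation}\label{dim}
m_\iota(c)=\Bigl\lceil\min\Bigl\{n^{\frac1{2p+2a+\iota}},\
(nN)^{\frac1{2p+4a+\iota}},\ \eps_N(c)^{-\frac1{p+a}}\Bigr\}\Bigr\rceil,
\qquad\iota\in\{0,1\}.
\end{equation}
Finally, set $r_1=2(p-s)$ and $r_0=2p-1$. Thus $\iota=1$ always refers to the
global problem and $\iota=0$ to the point-wise problem.

\section{Theoretical properties}\label{sec:theory}

In Sections \ref{sec:id}, \ref{sec:low} and \ref{sec:rates} we assume that $d$
and $B$ exceed constants depending only on $a$, $p$ and $\nu$, so that $\cP$
contains the models we construct.

\subsection{Identification}\label{sec:id}

Our first result shows how much of the slope is left undetermined by all
$N$-dimensional marginals of the curve, taken jointly with the response.

\begin{prop}\label{prop:twin}
There is $c_*\in(0,1)$ such that the following holds for every integer $N\ge1$,
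with $\eps=(c_*/N)^{2(1-\nu)N}$. There exist two laws $P_\pm$ of $(Y,X)$, with
slopes $\beta_\pm$, such that:
\begin{itemize}
\item[(i)] both belong to $\cP$ when combined with independent additive errors
of mean zero and variance at most one;
\item[(ii)] for all $t_1,\dots,t_N$, the vector $(Y,X(t_1),\dots,X(t_N))$ has the
same law under $P_+$ and $P_-$;
\item[(iii)] $\|\beta_+-\beta_-\|_s^2\ge c\,\eps^{r_1/(p+a)}$ and
$|\beta_+(t_0)-\beta_-(t_0)|^2\ge c\,\eps^{r_0/(p+a)}$.
\end{itemize}
\end{prop}

This leads to a dichotomy that holds for every distribution of the count.

\begin{coro}\label{coro:id}
Let $K$ have an arbitrary law on the non-negative integers. The law of the
observations determines $\theta$ within $\cP$ if and only if $K$ is unbounded.
\end{coro}

\subsection{The lower bound}\label{sec:low}

\begin{theo}\label{theo:low}
In both designs, for all $n\ge1$ and $N\ge1$,
\[
\cR_\iota\ge c\,m_\iota(c_*)^{-r_\iota},\qquad\iota\in\{0,1\}.
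\]
This remains true if the errors are known to be independent and standard normal.
\end{theo}

\subsection{The upper bound}

\begin{theo}\label{theo:up}
There are constants $C_*$ and $N_0$ such that the following holds in both
designs, for all $n\ge5$ and $N\ge N_0$. In design (P) with $\nu<1/2$ one may take
$N_0=1$.
\begin{itemize}
\item[(i)] For $p>0$, $-a\le s<p$ and $m=m_1(C_*)$,
\[
\sup_\cP\E\|\widehat\theta_m-\theta\|_s^2\le C\,m^{-2(p-s)}.
\]
\item[(ii)] For $p\ge3/2$, $m=m_0(C_*)$ and every functional $\ell$ as in
Section \ref{sec:est},
\[
\sup_\cP\E|\widehat\ell_m-\ell(\theta)|^2\le
C\Bigl\{m^{-2p-2a}\sum_{j=0}^m\frac{[\ell]_j^2}{\gamma_j}
+\sum_{j>m}\frac{[\ell]_j^2}{j^{2p}}\Bigr\}.
\]
For $\ell(\theta)=\beta(t_0)$ the right-hand side is at most $Cm^{-(2p-1)}$.
\end{itemize}
\end{theo}

In design (F) the condition $N\ge N_0$ is no restriction. For smaller $N$ the
risks are bounded away from zero by Theorem \ref{theo:low}, so the estimator zero
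is rate optimal.

The proof uses very little of the binary response.

\begin{prop}\label{prop:gen}
Theorem \ref{theo:up} remains valid if $(Y,1-Y)$ is replaced by any non-negative
responses $(Y^+,Y^-)$ that satisfy \eqref{odds} and
\begin{equation}\label{resp}
\E[Y^++Y^-\mid X]\ge1/B,\qquad\|Y^++Y^-\|_{L^8}\le B.
\end{equation}
One may also omit the intercept, and replace $\sigma(X)$ by a larger
$\sigma$-field in all the assumptions.
\end{prop}

\begin{rem}
The choice $(Y^+,Y^-)=(Y,1)$ covers the log-linear model
$\E[Y\mid X]=e^{\eta(\theta)}$, and hence Poisson regression.

Consider next the functional Cox model with hazard
$h_0(\cdot)\exp(\int X\beta)$ and conditionally independent censoring, studied
for complete curves in \cite{QWW}. Group the subjects in pairs with curves
$X',X''$. Let $Y^+$ (respectively $Y^-$) indicate that the earlier of the two
follow-up times is a failure of the first (respectively second) subject. Given
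$(X',X'')$, let $J(x)$ be the probability that both are at risk at time $x$. The
conditional means of $Y^+$ and $Y^-$ are then $\exp(\int X'\beta)\int Jh_0$ and
$\exp(\int X''\beta)\int Jh_0$. So \eqref{odds} holds for $X=X'-X''$ without
intercept. Measurements of $X$ are obtained from the pairs $(T'_j,2W'_j)$ and
$(T''_j,-2W''_j)$. In design (P) we pool them, and in design (F) we select one of
the two for each $j$ by a fair coin. Proposition \ref{prop:gen} therefore applies,
with modified constants, whenever $\E[Y^++Y^-\mid X',X'']$ is bounded away from
zero. We do not claim optimality for these two models.\hfill$\square$
\end{rem}

\subsection{Optimal rates in the two designs}\label{sec:rates}

Combining the two theorems gives the following picture. We assume $p\ge3/2$ when
$\iota=0$.

\begin{coro}\label{coro:rates}
In design (P), uniformly in $n\ge5$ and $N\ge N_0$,
\begin{equation}\label{rate}
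\cR_\iota\asymp n^{-r_\iota/(2p+2a+\iota)}+(nN)^{-r_\iota/(2p+4a+\iota)}.
\end{equation}
In design (F) let $n\to\infty$ and $N=N_n$, and set
\[
x_n=\frac{N\log\log n}{\log n},\qquad
x^*_\iota=\frac{p+a}{2(1-\nu)(2p+4a+\iota)}.
\]
\begin{itemize}
\item[(i)] $\cR_\iota\to0$ if and only if $N\to\infty$.
\item[(ii)] If $x_n\to x\in(0,x_\iota^*]$, then
$\cR_\iota=n^{-(x/x_\iota^*)\,r_\iota/(2p+4a+\iota)+o(1)}$.
\item[(iii)] If $\liminf x_n>x_\iota^*$, then \eqref{rate} holds.
\end{itemize}
\end{coro}

\begin{rem}
Design (F) has two phase transitions. The first is at
$N\sim x^*_\iota\log n/\log\log n$ and is caused by the non-linearity of the
model. The second is at $N\asymp n^{2a/(2p+2a+\iota)}$. For the global risk it has
the same form as the transition found by Yan and Yao \cite{YY} in the linear
model. Beyond it, the rate for $s=0$ is that of \cite{DPZ} for complete Gaussian
curves, obtained there under conditions on the eigenbasis in place of a link
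condition. The point-wise rate is then the one of \cite{JS} for the linear model
with complete curves.\hfill$\square$
\end{rem}

\begin{rem}
The Pad\'e coefficients are needed for the sharp threshold. If $g$ were the
Taylor polynomial of $e^{x/2}$ of degree $N-1$, then $g(x)-e^xg(-x)$ would vanish
at zero to order at most $N+1$. With \eqref{pade} the order is $2N-1$. Proposition
\ref{prop:twin} shows that no other use of the $N$ measurements improves the
resulting constant in front of $N\log N$.\hfill$\square$
\end{rem}

\paragraph{Conclusion}
We have determined the minimax rates of functional logistic regression up to
constants in the Poisson design, and in the fixed design above the first
transition. At and below that transition our bounds differ by a factor
$e^{O(N)}=n^{o(1)}$. The estimators use the constants of the class and the
distribution of the sampling times, and we have not studied adaptation to them.
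Point-wise estimation for $p<3/2$ and the Poisson design with Gaussian tails and
$N<N_0$ also remain open.

\appendix

\section{Proofs}

The proofs rely on Lemmas \ref{lem:U}--\ref{lem:signed}, which are proved in
Appendix \ref{app:tech}. We write $\langle\cdot,\cdot\rangle$ for the inner
product of $L^2[0,1]$, and put
\[
\|v\|_*^2=\|v\|_{-a}^2+N^{-1}\|v\|_0^2,\qquad\kappa_m=1+m^{2a}/N.
\]
Then $\|v\|_*^2\le\kappa_m\|v\|_{-a}^2$ for $v\in\HH_m$.

For the lower bounds we use periodized Daubechies wavelets of regularity greater
than $\max(p,a)$, see \cite[Chapter 4]{GN}. They form an orthonormal basis
$\{1\}\cup\{\chi_{lk}:l\ge0,\ 0\le k<2^l\}$ of $L^2[0,1]$ that consists of
continuous periodic functions. For functions $f$ and $-a\le s\le p$,
\begin{equation}\label{wav}
\|f\|_s^2\asymp\langle f,1\rangle^2+\sum_{l,k}2^{2ls}\langle f,\chi_{lk}\rangle^2,
\qquad\sum_k|\chi_{lk}|\le C2^{l/2}.
\end{equation}
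Moreover, $\chi_{l0}$ is supported in an arc of length at most $C2^{-l}$ of the
circle $\R/\mathbb Z$. These properties are preserved, with uniform constants,
when the basis is translated. Once a level $l$ has been chosen, we may thus assume
\begin{equation}\label{peak}
|\chi_{l0}(t_0)|=\|\chi_{l0}\|_\infty\ge c\,2^{l/2}.
\end{equation}
For a family of signs $\zeta=(\zeta_*,(\zeta_{lk})_{l,k})$ define
\[
X^\circ=\zeta_*+\sum_{l,k}2^{-la}\zeta_{lk}\chi_{lk}.
\]
As $a>1/2$, the series converges uniformly and $\|X^\circ\|_\infty\le C$. Let $\Q$
be the law of independent fair signs. By \eqref{wav} and Khintchine's inequality,
$X^\circ$ satisfies \eqref{link} under $\Q$ with some constant in place of $d$.

\subsection{Proof of the identification results}

\begin{proof}[Proof of Proposition \ref{prop:twin}]
\emph{Construction.} Let $M=2N+1$. Let $m=2^l$ be the smallest power of two such
that $m\ge\eps^{-1/(p+a)}$ and $l\ge l_0$. Here $l_0$ is a constant chosen so that
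$\chi_{l0}$ vanishes on an arc of length $1/2$ for all $l\ge l_0$. Divide this arc
into $M$ equal parts. Fix a non-zero $\varphi\in C_c^\infty(0,1)$ with
$0\le\varphi\le1$, and let $\varphi_i$ be the function $M^\nu\varphi$ with its
argument rescaled to the $i$-th part. For $\omega\in\{0,1\}^M$ set
\[
X=X^\circ+\sum_{i=1}^M\omega_i\varphi_i,\qquad
\beta_\pm=b\pm\delta m^a\chi_{l0},\qquad
b=\min(1,\rho/2),\qquad\delta=c_0m^{-p-a},
\]
and take $\alpha=0$. For a small constant $c_0\le1$, \eqref{wav} gives
$\beta_\pm\in\cF$. Since $m\asymp\eps^{-1/(p+a)}$, assertion (iii) follows from
\eqref{wav} and \eqref{peak}. With $|\omega|=\sum_i\omega_i$ and
$\lambda=b\int\varphi_i=\frac b2M^{\nu-1}\int\varphi\le1$, we have
\[
\langle X,\beta_\pm\rangle=b\zeta_*+\lambda|\omega|\pm\delta\zeta_{l0}.
\]

Let $q$ be the mixture of the point mass at $0\in\{0,1\}^M$, with weight
$1-e^{-2M}$, and of the uniform distribution, with weight $e^{-2M}$. Let $u$ be
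the function that Lemma \ref{lem:signed} associates with $q$ and $\lambda$. Since
$q\ge(2e^2)^{-M}$, we have $|u|\le(18e^2/\lambda)^Mq$. Furthermore
$\lambda\ge cN^{\nu-1}$, $N^{\nu-1}\ge2^{-N}$ and $2(1-\nu)\ge1$. Hence $c_*$ can
be chosen independently of $N$ such that
\[
\delta\le\eps\le\tfrac12\bigl(\lambda/(18e^2)\bigr)^{2N+1}.
\]
Then $\delta|u|\le q/2$. We define the law $P_\pm$ of $(Y,\omega,\zeta)$ by the
density
\begin{equation}\label{twin}
c_\pm\bigl\{q(\omega)-\tanh(\pm\delta\zeta_{l0})\,u(\omega)\bigr\}
\exp\bigl\{y\,(b\zeta_*+\lambda|\omega|\pm\delta\zeta_{l0})\bigr\}
\end{equation}
with respect to counting measure in $(y,\omega)$ and $\Q$ in $\zeta$, where
$c_\pm$ is the normalizing constant. The ratio of its values at $y=1$ and $y=0$
is $\exp\langle X,\beta_\pm\rangle$, so \eqref{model} holds.

\emph{Proof of (ii).} Let $J\subset\{1,\dots,M\}$ with $|J|\le N$, and sum
\eqref{twin} over $(\omega_i)_{i\notin J}$. By Lemma \ref{lem:signed} and the
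identity $e^x(1-\tanh x)=1/\cosh x$, the result is
\[
c_\pm\sum_{(\omega_i)_{i\notin J}}q(\omega)\quad\text{for }y=0,\qquad
c_\pm\frac{e^{b\zeta_*}}{\cosh\delta}
\sum_{(\omega_i)_{i\notin J}}q(\omega)e^{\lambda|\omega|}\quad\text{for }y=1.
\]
Apart from $c_\pm$, these expressions do not depend on the sign. Therefore
$c_+=c_-$, and $(Y,\zeta,(\omega_i)_{i\in J})$ has the same law under $P_+$ and
$P_-$. The $\varphi_i$ have disjoint supports, so any $N$ points meet at most $N$
of them. This proves (ii).

\emph{Proof of (i).} We have
$\sum_\omega q(\omega)e^{\lambda|\omega|}\le1+e^{-M}\le2$, and the last display
with $J=\emptyset$ gives $1/5\le c_\pm\le1$. Consequently the density of
$(\omega,\zeta)$ with respect to $q\otimes\Q$ lies between $1/10$ and
$13e^{\lambda|\omega|}$. In particular $P_\pm(\omega\ne0)\le13e^{-M}$, and the
density of $\zeta$ with respect to $\Q$ is at most $26$.

Restricting the expectation to $\{\omega=0\}$, where $X=X^\circ$, and using
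$q(0)\ge1/2$, we obtain the lower bound in \eqref{link}. For the upper bound, the
contribution of $X^\circ$ is controlled by the bound on the density of $\zeta$.
The remaining part satisfies
\[
\Bigl|\Bigl\langle\sum_i\omega_i\varphi_i,f\Bigr\rangle\Bigr|
\le\Bigl\|\sum_i\omega_i\varphi_i\Bigr\|_{\lceil a\rceil}\|f\|_{-a}
\le CM^{\nu+\lceil a\rceil}\,\one\{\omega\ne0\}\,\|f\|_{-a}.
\]
Its $L^8$ norm is thus at most
$CM^{\nu+\lceil a\rceil}e^{-M/8}\|f\|_{-a}\le C\|f\|_{-a}$. Finally, take
$\Lambda^2=2+\|X\|_\infty^2$. Then $\Lambda\le C+M^\nu\one\{\omega\ne0\}$, and so
$\|\Lambda\|_{L^k}\le C+13M^\nu e^{-M/k}\le Ck^\nu$. This gives \eqref{env}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:id}]
If $K\le N$ almost surely, the two models of Proposition \ref{prop:twin} induce
the same law of the observations. If $K$ is unbounded, this law determines
\[
\E\bigl[Y^\pm Z_1(f)\cdots Z_k(f)Z_{k+1}(v)\mid K>k\bigr]
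=\E\bigl[Y^\pm\eta(f)^k\eta(v)\bigr]
\]
for every $k$. It therefore determines $\Psi$ for $g(x)=e^{x/2}$; termwise
integration is justified by \eqref{expmom} below. By \eqref{odds},
$\Psi_\theta=0$. For this $g$ the proof of \eqref{ell} does not involve the
design. It yields $(\Psi_f-\Psi_\theta)(f-\theta)\ge\mu\|f-\theta\|_{-a}^2$ for all
$f\in\cF$. Hence $\theta$ is the only zero in $\cF$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem \ref{theo:low}]
Let the errors be independent and standard normal. In design (F), the two models
of Proposition \ref{prop:twin} give the same law to the whole sample. Hence
$\cR_\iota\ge c\,\eps_N(c_*)^{r_\iota/(p+a)}$. It remains to prove, in both
designs, that $\cR_\iota\ge cm^{-r_\iota}$, where $m=2^l$ is the smallest power of
two with
\begin{equation}\label{mlow}
m\ge\min\{n^{1/(2p+2a+\iota)},(nN)^{1/(2p+4a+\iota)}\}.
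\end{equation}

Let $I=\{0,\dots,m-1\}$ if $\iota=1$ and $I=\{0\}$ if $\iota=0$, so that
$|I|=m^\iota$. For $\vartheta\in\{-1,1\}^I$ put
\[
\beta_\vartheta=\delta m^a\sum_{k\in I}\vartheta_k\chi_{lk},\qquad
\delta=c_0\,m^{-p-a-\iota/2}.
\]
We take $c_0\le1/2$ so small that $\beta_\vartheta\in\cF$. Let $X=X^\circ$, and let
$Y$ be a fair coin. Given $Y$, let the signs $\zeta$ be independent, with
\[
P(\zeta_{lk}=z\mid Y)=\frac{\exp\{(2Y-1)\vartheta_k\delta z/2\}}{2\cosh(\delta/2)}
\qquad(k\in I)
\]
at the chosen level $l$, and with all other signs fair. By Bayes' formula the
log-odds are
$\delta\sum_{k\in I}\vartheta_k\zeta_{lk}=\langle X,\beta_\vartheta\rangle$, so
\eqref{model} holds with $\alpha=0$.

Condition \eqref{env} holds because $X$ is bounded. To check \eqref{link}, write
$\eta(f)=[f]_0+(2Y-1)h(f)+V(f)$, where $\E[V(f)\mid Y]=0$ and $h(f)$ is
deterministic. The Cauchy--Schwarz inequality gives
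$|h(f)|\le C\delta|I|^{1/2}\|f\|_{-a}\le C\|f\|_{-a}$. Given $Y$, the variable
$V(f)$ is a linear combination of independent centered signs, which are bounded
by $2$ and have variance at least $1/2$. By \eqref{wav}, the sum of its squared
coefficients is of order $\|f\|_{-a}^2-[f]_0^2$. The three summands of $\eta(f)$
are orthogonal, which gives the lower bound in \eqref{link}. Hoeffding's
inequality gives the upper bound.

Let $H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$, and let $\vartheta,\vartheta'$ differ
only in coordinate $k$. The response and the signs other than $\zeta_{lk}$ have
the same joint law under both hypotheses. We reveal them, which can only increase
$H$, and condition on them. Let $G_\pm$ be the conditional density of
$(K,(T_j,W_j)_{j\le K})$ given in addition that $\zeta_{lk}=\pm1$. For normal laws
with unit variance and means $x,x'$ we have $H^2\le(x-x')^2/4$. Subadditivity of
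$H^2$ over products and $\E K=N$ thus give
\[
H^2(G_+,G_-)\le\min(2,Nm^{-2a}).
\]
With $z=\tanh(\delta/2)$, the two conditional densities to be compared are
$\frac{1\pm z}2G_++\frac{1\mp z}2G_-$. For $x,y\ge0$ we have
$(\sqrt x-\sqrt y)^2\le(x-y)^2/(x+y)\le2(\sqrt x-\sqrt y)^2$. Their squared
Hellinger distance is therefore at most
\[
z^2\int\frac{(G_+-G_-)^2}{G_++G_-}\le2z^2H^2(G_+,G_-)
\le\delta^2\min(1,Nm^{-2a}).
\]
For the whole sample we get $H^2\le n\delta^2\min(1,Nm^{-2a})\le c_0^2$ by
\eqref{mlow}. The total variation distance is thus at most $1/2$.

By Assouad's lemma \cite[Theorem 2.12]{Tsy}, this bound for neighboring vertices
implies that every estimator of $\vartheta$ makes, for some $\vartheta$, at least
$|I|/4$ errors in expectation. For $\iota=1$, \eqref{wav} gives
$\cR_1\ge c\,m\,\delta^2m^{2a+2s}\ge c\,m^{-2(p-s)}$. For $\iota=0$, \eqref{peak}
gives $\cR_0\ge c\,\delta^2m^{2a+1}\ge c\,m^{-(2p-1)}$.
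\end{proof}

\subsection{Proof of the upper bound}

We work in the setting of Proposition \ref{prop:gen}, so that it is proved
together with Theorem \ref{theo:up}. Let $C_*$ and $N_0$ be as in Lemma
\ref{lem:main}. Let $\theta_m\in\cF\cap\HH_m$ be the orthogonal projection of
$\theta$ onto $\HH_m$, and put $b_m=m^{-p-a}+\eps_N(C_*)$. We have
$\|\theta-\theta_m\|_{-a}\le\rho m^{-p-a}$. Integrating $\Gamma_f$ along the segment
from $\theta$ to $\theta_m$, we deduce from \eqref{ell} and \eqref{bias} that
\begin{equation}\label{res}
|\Psi_{\theta_m}(v)|\le Cb_m\|v\|_{-a}\qquad(v\in\HH).
\end{equation}

\begin{lem}\label{lem:sa}
For all $m,n\ge1$ and $N\ge N_0$ we have
$\E\|\widehat\theta_m-\theta_m\|_{-a}^2\le C(b_m^2+m\kappa_m/n)$.
\end{lem}

\begin{proof}
Let $D_i$ be the sum over $j$ in \eqref{sa}. Its inner product with $v\in\HH_m$,
with respect to $\|\cdot\|_{-a}$, equals $\widehat\Psi^{(i)}_{f_{i-1}}(v)$. Subject
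$i$ is independent of $f_{i-1}\in\cF$, so \eqref{var} gives
\[
\E\|D_i\|_{-a}^2\le C\sum_{j=0}^m\gamma_j^{-1}\|\psi_j\|_*^2\le Cm\kappa_m.
\]
For $f\in\cF$, \eqref{ell} and \eqref{res} yield
\[
\Psi_f(f-\theta_m)\ge\mu\|f-\theta_m\|_{-a}^2-Cb_m\|f-\theta_m\|_{-a}
\ge\frac\mu2\|f-\theta_m\|_{-a}^2-Cb_m^2.
\]
The projection does not increase the distance to $\theta_m$. Expanding the square,
we find that $e_i=\E\|f_i-\theta_m\|_{-a}^2$ satisfies
\[
e_i\le\Bigl(1-\frac2{i+1}\Bigr)e_{i-1}+\frac{Cb_m^2}{i+1}+\frac{Cm\kappa_m}{(i+1)^2}.
\]
Hence $i(i+1)e_i\le(i-1)ie_{i-1}+Cib_m^2+Cm\kappa_m$. Summation over
$i=1,\dots,n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:up} and Proposition \ref{prop:gen}]
Put $a_m=m^{-2p-2a}$. Each of the three quantities in \eqref{dim} is at least one,
so $m=m_\iota(C_*)$ is at most twice each of them. Therefore
\begin{equation}\label{bal}
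b_m^2\le Ca_m,\qquad m^\iota\kappa_m/n\le Ca_m.
\end{equation}
Part (i) follows from Lemma \ref{lem:sa}, from \eqref{bal} with $\iota=1$, and from
\[
\|\widehat\theta_m-\theta\|_s^2\le
m^{2s+2a}\|\widehat\theta_m-\theta_m\|_{-a}^2+\rho^2m^{-2(p-s)}.
\]

We turn to part (ii), where $\iota=0$. We express all vectors and matrices in the
basis $(\gamma_j^{-1/2}\psi_j)_{0\le j\le m}$, in which $\|\cdot\|_{-a}$ is the
Euclidean norm $|\cdot|$. Let $\Delta=\tilde\theta-\theta_m$. Let $d_1,d_2,d_3$ be
the distances from the three preliminary estimators to $\theta_m$, and let
$d_{(2)}$ be their median. The members of a closest pair are at distance at most
$2d_{(2)}$, and one of them is within $d_{(2)}$ of $\theta_m$. Thus
$|\Delta|\le3d_{(2)}$. Moreover $d_{(2)}^4\le\sum_{i<j}d_i^2d_j^2$. By independence,
Lemma \ref{lem:sa} and \eqref{bal},
\begin{equation}\label{four}
\E|\Delta|^4\le C(ma_m)^2.
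\end{equation}

We now condition on $\tilde\theta$. Let $L$ be the vector of $\ell$, so that
$|L|^2=\sum_{j\le m}[\ell]_j^2/\gamma_j$. Let $G\succeq\mu I$ be the matrix of
$\Gamma_{\tilde\theta}$, and let $\widehat G=G+\Xi$ be its estimator from the fourth
block. By \eqref{taylor} and \eqref{res}, the vector computed from the fifth block
can be written as
\[
G\Delta+R+\xi,\qquad |R|\le C(b_m+|\Delta|^2),
\]
where $R$ depends only on $\tilde\theta$, and $\xi$ is centered and independent of
$\Xi$. By \eqref{var}, for all vectors $v,w$,
\begin{equation}\label{noise}
\E[(v^t\xi)^2\mid\tilde\theta]\le\frac{C\kappa_m}n|v|^2,\qquad
\E[(v^t\Xi w)^2\mid\tilde\theta]\le\frac{C\kappa_m^2}n|v|^2|w|^2.
\end{equation}
The event in \eqref{local} is $\Omega=\{\widehat G\succeq\frac\mu2I\}$. On its
complement the Frobenius norm satisfies $\|\Xi\|_F>\mu/2$. Hence
\[
P(\Omega^c\mid\tilde\theta)\le C\,\E[\|\Xi\|_F^2\mid\tilde\theta]
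\le Cm^2\kappa_m^2/n.
\]
By the definition of the estimator,
\[
\widehat\ell_m-\ell(\theta_m)
=L^t\widehat G^{-1}(\Xi\Delta-R-\xi)\,\one_\Omega+L^t\Delta\,\one_{\Omega^c},
\]
and $|\widehat G^{-1}L|\le2|L|/\mu$ on $\Omega$. We apply the first bound in
\eqref{noise} conditionally on $\widehat G$ and use
$|\Xi\Delta|\le\|\Xi\|_F|\Delta|$. This gives
\[
\E|\widehat\ell_m-\ell(\theta_m)|^2\le C|L|^2
\Bigl\{\frac{\kappa_m}n+b_m^2+\E|\Delta|^4+\frac{m^2\kappa_m^2}n\,\E|\Delta|^2\Bigr\}.
\]
By \eqref{bal} and \eqref{four}, the braces are at most
$Ca_m(1+m^2a_m+m^3\kappa_ma_m)$. Since $\kappa_m\le2m^{2a}$ and $p\ge3/2$, this is at
most $Ca_m$. It remains to add
$|\ell(\theta-\theta_m)|^2\le\rho^2\sum_{j>m}j^{-2p}[\ell]_j^2$. For point
evaluation, the last assertion follows from $[\ell]_j^2\le2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:rates}]
The two theorems give
$c\,m_\iota(c_*)^{-r_\iota}\le\cR_\iota\le Cm_\iota(C_*)^{-r_\iota}$. This proves
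\eqref{rate} in design (P), and assertion (i) in design (F). In design (F), for
either constant, the logarithm of the third quantity in \eqref{dim} is
$2(1-\nu)(p+a)^{-1}N\log N+O(N)$. Under (ii) we have $N\log N\sim x\log n$ and
$N=n^{o(1)}$, so both dimensions equal $n^{(x/x^*_\iota)/(2p+4a+\iota)+o(1)}$. Under
(iii) we have $\liminf N\log N/\log(nN)>x_\iota^*$, so the third quantity eventually
exceeds the second.
\end{proof}

\section{Technical assertions}\label{app:tech}

By Assumptions \ref{ass:samp} and \ref{ass:mom},
\begin{equation}\label{Z}
\E[Z_j(f)\mid X]=\eta(f),\qquad
\eta(f)^2\le\E[Z_j(f)^2\mid X]\le\Lambda^2\|f\|_0^2.
\end{equation}
Since $\nu<1$, we also have, for $f\in\cF$ and $x>0$,
\begin{equation}\label{expmom}
|\eta(f)|\le\rho\Lambda,\qquad
\E e^{x\Lambda}\le1+\sum_{k\ge1}\frac{(xBk^\nu)^k}{k!}<\infty.
\end{equation}

\begin{lem}\label{lem:U}
Let $k\ge1$, with $k\le N$ in design (F). Then
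$\E[U_k(f_1,\dots,f_k)\mid X]=\prod_i\eta(f_i)$ and
\[
\E[U_k(f_1,\dots,f_k)^2\mid X]^{1/2}\le
\prod_{i=1}^k\Bigl(|\eta(f_i)|+\sqrt{k/N}\,\Lambda\|f_i\|_0\Bigr).
\]
\end{lem}

\begin{proof}
The first assertion follows from \eqref{Z} and conditional independence. For the
second, expand the square as a sum over pairs of index tuples. The coincidences
between the two tuples define a bijection between two sets of positions
$S,S'\subset\{1,\dots,k\}$ of a common size $l$. For given $S,S'$ there are $l!$
bijections, and the expected number of pairs of tuples with a given bijection is
$N^{[2k-l]}$. In both designs,
\[
N^{[2k-l]}N^{[l]}\le(N^{[k]})^2,\qquad l!/N^{[l]}\le(l/N)^l\le(k/N)^l.
\]
Indeed, $N^{[j]}=N^j$ in design (P), while $N^{[j]}$ is the falling factorial in
design (F). By \eqref{Z}, a coincidence of the positions $i,i'$ contributes a
factor of modulus at most $\Lambda^2\|f_i\|_0\|f_{i'}\|_0$. Any other position $i$
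contributes $\eta(f_i)$. Put
\[
t_S=\prod_{i\in S}\Bigl(\sqrt{k/N}\,\Lambda\|f_i\|_0\Bigr)\prod_{i\notin S}|\eta(f_i)|.
\]
The conditional second moment is then at most
$\sum_{|S|=|S'|}t_St_{S'}\le(\sum_St_S)^2$, which is the claim.
\end{proof}

\begin{lem}\label{lem:main}
Suppose that Assumptions \ref{ass:samp} and \ref{ass:mom}, \eqref{odds} and
\eqref{resp} hold with $\theta\in\cF$. There are constants $\mu>0$, $C_*$ and $N_0$,
with $N_0=1$ in design (P) if $\nu<1/2$, such that the following is true for
$N\ge N_0$, $f,f'\in\cF$ and $v,w\in\HH$. The estimators $\widehat\Psi_f(v)$ and
$\widehat\Gamma_f(v,w)$ are unbiased, and
\begin{gather}
\E\widehat\Psi_f(v)^2\le C\|v\|_*^2,\qquad
\E\widehat\Gamma_f(v,w)^2\le C\|v\|_*^2\|w\|_*^2,\label{var}\\
\mu\|v\|_{-a}^2\le\Gamma_f(v,v),\qquad
|\Gamma_f(v,w)|\le C\|v\|_{-a}\|w\|_{-a},\label{ell}\\
|\Psi_{f'}(v)-\Psi_f(v)-\Gamma_f(f'-f,v)|\le C\|f'-f\|_{-a}^2\|v\|_{-a},\label{taylor}\\
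|\Psi_\theta(v)|\le C\eps_N(C_*)\|v\|_{-a}.\label{bias}
\end{gather}
\end{lem}

\begin{proof}
Write $\bar Y=Y^++Y^-$.

\emph{Proof of \eqref{var}.} The variable $|\eta(v)|+\Lambda\|v\|_0/\sqrt N$ has
$L^8$ norm at most $C\|v\|_*$. Put $A_0=1$ and
$A_k=\rho B(8k)^\nu(1+\sqrt{(k+2)/N})$ for $k\ge1$. Given $X$, the measurements are
independent of $\bar Y$. Hence Lemma \ref{lem:U} and H\"older's inequality give
\begin{align*}
\|\bar YU_{k+1}(f^{\times k},v)\|_{L^2}&\le C(k+2)A_k^k\,\|v\|_*,\\
\|\bar YU_{k+2}(f^{\times k},v,w)\|_{L^2}&\le C(k+2)A_k^k\,\|v\|_*\|w\|_*.
\end{align*}
Both $g_k$ and $(k+1)g_{k+1}$ are at most $1/k!$, and $1/k!\le(e/k)^k$ for $k\ge1$.
It thus suffices to bound $\sum_{k\ge1}(k+2)(eA_k/k)^k$, where
\[
eA_k/k\le Ck^{\nu-1}+Ck^{\nu-1/2}N^{-1/2}.
\]
In design (F) only $k\le N$ occurs, and the right-hand side is at most
$Ck^{-1/2}$. In design (P) with $\nu<1/2$ it tends to zero uniformly in $N\ge1$. In
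design (P) with $\nu=1/2$ it is at most $Ck^{-1/2}+1/2$ once $N_0$ is large enough.
In each case the series is bounded uniformly in $N$. This proves \eqref{var}. It
also allows us to take expectations term by term, which proves unbiasedness.

\emph{Proof of \eqref{ell} and \eqref{taylor}.} We have
$|g'(x)|,|g''(x)|\le e^{|x|/2}$, and $\cF$ is convex. The upper bound in \eqref{ell}
and the bound \eqref{taylor} therefore follow from Taylor's formula and H\"older's
inequality, together with \eqref{link}, \eqref{resp} and \eqref{expmom}.

For the lower bound, first let $g(x)=e^{x/2}$. By \eqref{resp} and the
Cauchy--Schwarz inequality,
\[
\Gamma_f(v,v)\ge\frac1{2B}\E[e^{-\rho\Lambda/2}\eta(v)^2]
\ge\frac{(\E\eta(v)^2)^2}{2B\,\E[e^{\rho\Lambda/2}\eta(v)^2]}
\ge2\mu\|v\|_{-a}^2,
\]
where the last step defines $\mu$ through \eqref{link} and \eqref{expmom}.
Replacing $e^{x/2}$ by the polynomial \eqref{pade} changes $\Gamma_f(v,v)$ by at
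most
\[
C\|v\|_{-a}^2\sum_{k\ge1}k\Bigl(\frac{2^{-k}}{k!}-g_k\Bigr)\{\rho B(8k)^\nu\}^{k-1}.
\]
For each $k$, $g_k\to2^{-k}/k!$ as $N\to\infty$. By dominated convergence, the
display is at most $\mu\|v\|_{-a}^2$ once $N_0$ is large enough.

\emph{Proof of \eqref{bias}.} By \eqref{odds},
\[
\Psi_\theta(v)=\E\bigl[Y^-\{g(\eta(\theta))-e^{\eta(\theta)}g(-\eta(\theta))\}\,\eta(v)\bigr].
\]
This vanishes in design (P). In design (F) we use the classical remainder formula
for the Pad\'e approximant of the exponential (see \cite{BG}; it follows by
repeated integration by parts),
\[
e^xg(-x)-g(x)=\frac{(-1)^{N-1}x^{2N-1}}{(2N-2)!}\int_0^1e^{tx}\{t(1-t)\}^{N-1}dt.
\]
By \eqref{expmom} and H\"older's inequality,
\[
|\Psi_\theta(v)|\le
\frac{\E[\bar Ye^{\rho\Lambda}(\rho\Lambda)^{2N-1}|\eta(v)|]}{(2N-2)!}
\le C\,\frac{\{\rho B(16N)^\nu\}^{2N-1}}{(2N-2)!}\,\|v\|_{-a}.
\]
Since $(2N-2)!\ge(2N)!/4^N\ge(N/e)^{2N}$, the last fraction is at most
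$(C_*/N)^{2(1-\nu)N}$ for a suitable $C_*$. We finally take $N_0\ge C_*$ in design
(F), so that this quantity equals $\eps_N(C_*)$.
\end{proof}

\begin{lem}\label{lem:signed}
Let $M=2N+1$, let $0<\lambda\le1$, and let $q$ be a probability mass function on
$\{0,1\}^M$. There is $u:\{0,1\}^M\to\R$ with
$\sum_\omega|u(\omega)|\le(9/\lambda)^M$ such that, for every set $J$ of at most $N$
coordinates and all values of $(\omega_i)_{i\in J}$,
\[
\sum_{(\omega_i)_{i\notin J}}u(\omega)=0
\qquad\text{and}\qquad
\sum_{(\omega_i)_{i\notin J}}e^{\lambda|\omega|}\{q(\omega)-u(\omega)\}=0.
\]
\end{lem}

\begin{proof}
The assertion is preserved under convex combinations, so we may assume that $q$
is the point mass at some $z\in\{0,1\}^M$. For $x\in\{0,1\}$ define
\[
a_i(x)=\frac{e^{\lambda z_i}(2x-1)}{e^\lambda-1},\qquad
b_i(x)=\one\{x=z_i\}-a_i(x).
\]
Then $\sum_xa_i(x)=0$ and $\sum_xe^{\lambda x}b_i(x)=0$. Expand
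\[
q(\omega)=\prod_{i=1}^M\{a_i(\omega_i)+b_i(\omega_i)\}
=\sum_{S\subset\{1,\dots,M\}}\ \prod_{i\in S}a_i(\omega_i)\prod_{i\notin S}b_i(\omega_i),
\]
and let $u$ be the sum of the terms with $|S|>N$. Every term of $u$ contains a
factor $a_i$ with $i\notin J$, which gives the first identity. Every term of $q-u$
has at least $N+1$ factors $b_i$, and hence one with $i\notin J$. This gives the
second identity. Finally, $\sum_x|a_i(x)|\le2/(1-e^{-\lambda})\le4/\lambda$ and
$\sum_x|b_i(x)|\le5/\lambda$, so that $\sum_\omega|u(\omega)|\le(9/\lambda)^M$.
\end{proof}

\end{document}
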